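\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mcO}{\mathcal{O}}
\DeclareMathOperator\NC{NC}

\begin{document}

\title{Noncrossing partitions, homomesy, and a single toggle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einstein, Farber, Gunawan, Joseph, Macauley, Propp, and Rubinstein-Salzedo proved that the number of blocks of a noncrossing partition of $\{1,\dots,n\}$ has average $(n+1)/2$ on every orbit of any product of distinct arc toggles that includes all the toggles $\tau_{k,k+1}$. We give a half-page proof. It rests on one observation: an arc starts at $k$ before $\tau_{k,k+1}$ is applied if and only if no arc ends at $k+1$ afterwards. Summing this identity gives the theorem, with no conjugation and no analysis of trajectories. The argument also shows that none of the toggles $\tau_{k,k+1}$ can be omitted, and it carries over to independent sets of graphs.
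\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a partition of $[n]:=\{1,\dots,n\}$ into $|\pi|$ nonempty blocks. It is \emph{noncrossing} if there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another. Two classical bijections on noncrossing partitions, the Kreweras complement \cite{Kre} and the Simion--Ullman involution \cite{SU}, send a partition with $K$ blocks to one with $n+1-K$ blocks. Under either map, the number of blocks therefore averages $(n+1)/2$ along every orbit. Propp and Roby \cite{PR} call a statistic \emph{homomesic} when, as here, its average is the same on all orbits.

Einstein, Farber, Gunawan, Joseph, Macauley, Propp, and Rubinstein-Salzedo \cite{EFG} found the same homomesy for a large family of maps built from \emph{toggles}, involutions of a kind that goes back to Cameron and Fon-Der-Flaass \cite{CF} and was developed by Striker and Williams \cite{SW} and Striker \cite{Str2}. Draw $\pi$ by joining consecutive elements of each block with an arc. The toggle $\tau_{i,j}$ deletes or inserts the arc $(i,j)$ when the result is again such a drawing. The main theorem of \cite{EFG} says that $|\pi|$ averages $(n+1)/2$ on each orbit of any product of distinct toggles, taken in any order, that includes $\tau_{1,2},\dots,\tau_{n-1,n}$.

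The proof in \cite[Section~6]{EFG} writes twice the number of arcs as a sum of statistics $\psi_k$ with values in $\{0,1,2\}$. For each $k$ it conjugates the product so that $\tau_{k,k+1}$ acts last, using lemmas on the behavior of orbits under admissible conjugation. It then orders the arcs that compete with $(k,k+1)$ and follows them through repeated applications of the product, to show that the values $0$ and $2$ of $\psi_k$ alternate. Joseph and Roby \cite[Section~2.1]{JR} treat the analogous statistic at the end of a path graph, also by following trajectories, and Elizalde, Plante, Roby, and Sagan \cite[Section~5]{EPRS} develop the conjugation step for other toggle groups. We know of no other proof of the full theorem.

In this paper we prove the theorem (Theorem~\ref{thm:main}) from the following fact, which concerns one application of one toggle.
\begin{quote}
\emph{An arc starts at $k$ before $\tau_{k,k+1}$ is applied if and only if no arc ends at $k+1$ afterwards.}
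\end{quote}
The statistic $\psi_k$ counts the arcs starting at $k$ plus the arcs ending at $k+1$. So if its two halves are read on opposite sides of the toggle, their sum is the constant $1$, and there is no alternation left to prove. The fact holds for every partition, so it can be used wherever $\tau_{k,k+1}$ stands in the product, and nothing has to be conjugated.

The whole proof consists of Lemma~\ref{lem:key} and the averaging argument that follows it, and it uses only the definitions in Sections~\ref{sec:toggling} and~\ref{sec:homomesy}. The other results are by-products: a converse (Proposition~\ref{prop:converse}), an extension of the Kreweras identity (Proposition~\ref{prop:telescope}), and the version for independent sets (Theorem~\ref{thm:graphs}).

\section*{Acknowledgments}

The decomposition into the statistics $\psi_k$ is due to \cite{EFG}, as is the observation that the arcs counted by $\psi_k$ exclude one another. That orbit averages of arc indicators do not depend on where the product is interrupted is in substance \cite[Lemma~6.3]{EFG}, and is akin to the recombination of Einstein and Propp \cite{EP}; we check it directly. The general plan of summing an exact local identity around an orbit is that of Striker's toggleability lemma \cite[Lemma~6.2]{Str1}, which Defant, Hopkins, Poznanovi\'c, and Propp \cite{DHPP} made into a method for rowmotion. For telescoping proofs of homomesy in another setting, see Mao \cite{Mao}. Our contribution is the identity of Lemma~\ref{lem:key} and its use in place of the dynamical analysis.

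\section{Toggling noncrossing partitions}\label{sec:toggling}

An \emph{arc} is a pair $(i,j)$ with $1\le i<j\le n$; it \emph{starts} at $i$ and \emph{ends} at $j$. Two distinct arcs \emph{conflict} if they start at the same point, end at the same point, or \emph{cross}, meaning that they can be written as $(a,c)$ and $(b,d)$ with $a<b<c<d$.

Joining consecutive elements of each block gives the standard identification of noncrossing partitions of $[n]$ with sets of arcs no two of which conflict. We write $\NC(n)$ for the collection of these sets. For $P\in\NC(n)$, let $\chi_{i,j}(P)$ be $1$ if $(i,j)\in P$ and $0$ otherwise.

\begin{defn}
The \emph{toggle} $\tau_{i,j}\colon\NC(n)\to\NC(n)$ deletes $(i,j)$ from $P$ if $(i,j)\in P$. If $(i,j)\notin P$, it inserts $(i,j)$, unless some arc of $P$ conflicts with $(i,j)$, in which case it fixes $P$.
\end{defn}

Each toggle is an involution, so a product of toggles permutes $\NC(n)$. Products act from right to left.

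\section{Homomesy}\label{sec:homomesy}

\begin{defn}
Let $w$ be a permutation of a finite set $X$. A function $f\colon X\to\mathbb{R}$ is \emph{$c$-mesic} under $w$ if its average over every $w$-orbit equals $c$. It is \emph{homomesic} if it is $c$-mesic for some $c$.
\end{defn}

The \emph{arc count} is $\alpha=\sum_{i<j}\chi_{i,j}$, and the \emph{block count} $\beta$ is the number of blocks. Each element of $[n]$ either is largest in its block or starts exactly one arc, so $\alpha+\beta=n$.

\begin{defn}
A \emph{partial Coxeter element} is a product of toggles in which no toggle occurs twice. We always regard the product as written in a fixed order.
\end{defn}

\begin{thm}[{\cite[Theorem~4.5]{EFG}}]\label{thm:main}
If a partial Coxeter element $w$ contains $\tau_{k,k+1}$ for each $k\in[n-1]$, then under $w$ the arc count is $\frac{n-1}{2}$-mesic and the block count is $\frac{n+1}{2}$-mesic.
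\end{thm}

\begin{ex}\label{ex:three}
The orbits of $w=\tau_{2,3}\tau_{1,2}\tau_{1,3}$ on $\NC(3)$ are
\[
\varnothing\mapsto\{(1,3)\}\mapsto\{(1,2),(2,3)\}\mapsto\varnothing
\qquad\text{and}\qquad
\{(1,2)\}\mapsto\{(2,3)\}\mapsto\{(1,2)\}.
\]
The arc counts are $0,1,2$ on the first and $1,1$ on the second. Both averages equal $1$.
\end{ex}

The hypothesis of the theorem is also necessary, as we show in Section~\ref{sec:proof}.

\begin{prop}\label{prop:converse}
If a partial Coxeter element $w$ omits some $\tau_{k,k+1}$, then the arc count is not homomesic under $w$.
\end{prop}

\section{Kreweras complementation}\label{sec:kreweras}

For the Kreweras complement, homomesy comes from the identity $\alpha(P)+\alpha(w(P))=n-1$. Example~\ref{ex:three} shows that this identity fails for general $w$. It has a weighted form that always holds, which is not needed for Theorem~\ref{thm:main} but will fall out of its proof.

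Let $w$ be as in Theorem~\ref{thm:main}. If $\tau_{i,j}$ does not occur in $w$, put $c_{i,j}=0$. Otherwise let $c_{i,j}\in\{0,1,2\}$ be the number of true statements among the following:
\begin{itemize}
\item[(a)] $\tau_{i,j}$ is applied strictly before $\tau_{i,i+1}$;
\item[(b)] $\tau_{i,j}$ is applied no later than $\tau_{j-1,j}$.
\end{itemize}
Set $h=\sum_{i<j}c_{i,j}\chi_{i,j}$.

\begin{prop}\label{prop:telescope}
For every $P\in\NC(n)$ we have $2\alpha(P)-h(P)+h(w(P))=n-1$.
\end{prop}

\begin{ex}
Let $w$ apply all the toggles in lexicographic order, beginning with $\tau_{1,2}$. This is the inverse of the Kreweras complement \cite[Section~5]{EFG}. Here (a) never holds and (b) always does, so $h=\alpha$ and the proposition reads $\alpha(P)+\alpha(w(P))=n-1$.
\end{ex}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{lem}\label{lem:key}
Let $k\in[n-1]$, $Q\in\NC(n)$, and $Q'=\tau_{k,k+1}(Q)$. Then
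\begin{equation}\label{eq:key}
\sum_{j>k}\chi_{k,j}(Q)+\sum_{i\le k}\chi_{i,k+1}(Q')=1.
\end{equation}
\end{lem}

\begin{proof}
Call an arc \emph{relevant} if it starts at $k$ or ends at $k+1$. Any two relevant arcs conflict: if they share neither start nor end, they are $(i,k+1)$ and $(k,j)$ with $i<k<k+1<j$, and they cross. Only relevant arcs conflict with $(k,k+1)$, since no arc can cross it.

If $Q$ contains a relevant arc other than $(k,k+1)$, then $Q'=Q$, this is the only relevant arc present, and exactly one of the two sums counts it. Otherwise nothing obstructs the toggle, so $(k,k+1)$ lies in exactly one of $Q$ and $Q'$, and no other arc is counted. (See Figure~\ref{fig:key}.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a $w$-orbit $\mcO$, and let $x_{i,j}$ be the average of $\chi_{i,j}$ over $\mcO$. For $P\in\mcO$, compute $w(P)$ one toggle at a time. Only $\tau_{i,j}$ affects the arc $(i,j)$, and it is applied at most once. So at any given stage, $\chi_{i,j}$ has the value $\chi_{i,j}(w(P))$ if $\tau_{i,j}$ has already been applied, and the value $\chi_{i,j}(P)$ if not. Which alternative holds does not depend on $P$, and both have average $x_{i,j}$ because $w$ permutes $\mcO$.

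Now take $Q$ and $Q'$ in \eqref{eq:key} to be the stages just before and just after $\tau_{k,k+1}$. Averaging over $P\in\mcO$ gives
\begin{equation}\label{eq:avg}
\sum_{j>k}x_{k,j}+\sum_{i\le k}x_{i,k+1}=1.
\end{equation}
Add these equations for $k=1,\dots,n-1$. Each arc is counted once by its start and once by its end, so $2\sum_{i<j}x_{i,j}=n-1$. Thus $\alpha$ has average $\frac{n-1}{2}$ on $\mcO$, and $\beta=n-\alpha$ has average $\frac{n+1}{2}$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.65]
\foreach \s in {0,5.5,12,18}{
  \foreach \x in {0,1,2,3}{\filldraw (\s+\x,0) circle (2.5pt);}
  \node at (\s+1,-.6) {\scriptsize $k$};
  \node at (\s+2,-.6) {\scriptsize $k{+}1$};
}
\node at (4.25,0) {$\leftrightarrow$};
\draw (6.5,0) arc (180:0:.5);
\draw (13,0) arc (180:0:1);
\draw (18,0) arc (180:0:1);
\end{tikzpicture}
\end{center}
\caption{The possibilities for the relevant arcs. The toggle $\tau_{k,k+1}$ exchanges the first two and fixes each of the last two.}
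\label{fig:key}
\end{figure}

\begin{rem}\label{rem:psi}
The left side of \eqref{eq:avg} is the orbit average of
\[
\psi_k=\sum_{j>k}\chi_{k,j}+\sum_{i\le k}\chi_{i,k+1}.
\]
For a given $k$, the derivation of \eqref{eq:avg} needed only that the partial Coxeter element $w$ contains $\tau_{k,k+1}$. So $\psi_k$ is $1$-mesic under every such $w$, which is the refinement \cite[Theorem~6.6]{EFG}.
\end{rem}

We now deduce the two propositions.

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Let $M\neq\varnothing$ be the set of $k$ for which $w$ omits $\tau_{k,k+1}$, and recall that $2\alpha=\sum_k\psi_k$. For $k\notin M$, the statistic $\psi_k$ is $1$-mesic by Remark~\ref{rem:psi}. For $k\in M$, the arc $(k,k+1)$ is never inserted or deleted. Hence $\psi_k\le1$ throughout the orbit of $\varnothing$, while $\psi_k=2$ throughout the orbit of $\{(m,m+1):m\in M\}$. The average of $2\alpha$ is therefore at most $n-1$ on the first orbit, and equal to $n-1+|M|$ on the second.
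\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:telescope}]
Add the equations \eqref{eq:key} for $k=1,\dots,n-1$ along the computation of $w(P)$, without averaging. The indicator $\chi_{i,j}$ is read twice: just before $\tau_{i,i+1}$ and just after $\tau_{j-1,j}$. Exactly $c_{i,j}$ of these readings take place after $\tau_{i,j}$ has been applied. Hence
\[
n-1=\sum_{i<j}\Big((2-c_{i,j})\chi_{i,j}(P)+c_{i,j}\chi_{i,j}(w(P))\Big)=2\alpha(P)-h(P)+h(w(P)).\qedhere
\]
\end{proof}

\section{Toggling independent sets}

Let $G=(V,E)$ be a finite simple graph, and write $N(v)$ for the set of neighbors of $v$. Regard adjacent vertices as conflicting, and define toggles $\tau_v$, indicators $\chi_v$, and partial Coxeter elements on the independent sets of $G$ as before. The argument above also proves the generalization given in \cite{EFG}.

\begin{thm}[{\cite[Theorems~7.5 and~7.6]{EFG}}]\label{thm:graphs}
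Let $w$ be a partial Coxeter element on the independent sets of $G$.
\begin{enumerate}
\item If $w$ contains $\tau_v$ and $N(v)$ is a clique, then $\psi_v=2\chi_v+\sum_{u\in N(v)}\chi_u$ is $1$-mesic.
\item Suppose that $U$ is an independent set, that every $v\in U$ satisfies the hypotheses of \textup{(1)}, and that every vertex outside $U$ has exactly two neighbors in $U$. Then cardinality is $\frac{|U|}{2}$-mesic.
\end{enumerate}
\end{thm}

\begin{proof}
An independent set $Q$ contains at most one element of the clique $N(v)$. If it contains one, then $v$ lies in neither $Q$ nor $\tau_v(Q)$. If it contains none, then $v$ lies in exactly one of them. Thus
\[
\chi_v(Q)+\chi_v(\tau_v(Q))+\sum_{u\in N(v)}\chi_u(Q)=1.
\]
Take $Q$ to be the stage just before $\tau_v$ in the computation of $w(P)$. As in Section~\ref{sec:proof}, each indicator has the same orbit average at every stage, so averaging gives (1). For (2), each vertex of $G$ has total coefficient $2$ in $\sum_{v\in U}\psi_v$, so this $|U|$-mesic statistic is twice the cardinality.
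\end{proof}

\end{document}
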